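\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{ex}[defn]{Example}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[defn]{Remark}

\renewcommand{\AA}{\mathbb{A}}
\newcommand{\Aff}{\mathbf{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\E}{\mathcal{E}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\mmm}{\mathfrak{m}}
\newcommand{\aaa}{\mathfrak{a}}
\newcommand{\ppp}{\mathfrak{p}}
\newcommand{\Zar}{\mathrm{Zar}}
\newcommand{\Et}{\mathrm{\acute{E}t}}
\newcommand{\Fppf}{\mathrm{Fppf}}
\newcommand{\Ph}{\mathrm{Ph}}
\newcommand{\sn}{\mathrm{sn}}
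\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}

\title{Rigidity of the affine line in the big toposes of algebraic geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Synthetic algebraic geometry takes place in the big Zariski topos of a scheme,
or in one of its subtoposes, and is built on one distinguished ring, the affine
line. We show that the topos itself forces this ring.

In the big ph topos of an algebraically closed field, every separably closed
local ring is, modulo its non-units, either constant or the affine line. The
ring may be an arbitrary sheaf. Over any locally Noetherian base, such a ring
reduces locally to the affine line if and only if its elements $0$ and $1$ can
be joined by a path. This describes geometric morphisms between big \'etale,
fppf and ph toposes in terms of morphisms of schemes.

In the big Zariski topos of an arbitrary scheme, the three axioms of synthetic
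algebraic geometry have exactly one model. Hence the bare topos determines the
scheme. We deduce an intrinsic characterization of big Zariski toposes among
all Grothendieck toposes, which answers a question of Blechschmidt.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{A topos and a ring}
The big Zariski topos $\Zar(S)$ of a scheme $S$ contains a ring $\AA$, the
functor of points of the affine line. In the internal language, $\AA$ is a
local ring all of whose self-maps are polynomials, and schemes over $S$ are
plain sets built from it. Blechschmidt~\cite{ble} developed this into a
synthetic account of algebraic geometry. He also studied the subtoposes
$\Et(S)$, $\Fppf(S)$ and $\Ph(S)$ given by the \'etale, fppf and ph topologies.

This account starts from two data, a topos and a ring in it. At the end of his
thesis, Blechschmidt asks which toposes are big Zariski toposes of schemes, and
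whether this can be seen internally or in other intrinsic
terms~\cite[Section~22]{ble}. To answer, one has to know how much freedom there
is in the choice of the ring. We show that there is almost none.

\subsection*{All separably closed rings}
A geometric morphism to $\Et(\Spec\ZZ)$ is the same as a separably closed local
ring, that is, a sheaf of rings with strictly henselian stalks. Constant
separably closed fields are examples, as are $\AA$ and its thickenings, such as
Witt vectors and power series. Big toposes contain many sheaves that are far
from representable, so one might expect many more examples. Our first main
result says that there are none. Write $\mmm$ for the ideal of non-units of a
local ring $R$.
\begin{quote}
\emph{If $k$ is an algebraically closed field and $R$ is a separably closed
local ring in $\Ph(k)$, then $R/\mmm$ is constant or isomorphic to $\AA$}
(Theorem~\ref{thm:field}).
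\end{quote}
Rings in the \'etale and fppf toposes are covered as well, by restricting them
to $\Ph(k)$. In particular, a first-order theory has $\AA$ as its only model in
$\Ph(k)$, and a nonconstant $R/\mmm$ can never have a characteristic different
from that of $k$.

The proof views sections of $R$ as functions on varieties with values in an
unknown field $K$. The first step is a principal ideal theorem for these
functions. It plays the purity of the branch locus against a cyclic symmetry.
A dimension count then shows that $K$ is the image of a single variety, and a
theorem of Poizat identifies $K$ with $k$.

Over any locally Noetherian base, we show that $R/\mmm$ is locally isomorphic to
$\AA$ if and only if $0$ and $1$ can be joined by a path in $R/\mmm$
(Theorem~\ref{thm:base}). In characteristic zero, the geometric morphisms with
this property and with $\mmm=0$ correspond exactly to morphisms of schemes with
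seminormalized source (Corollary~\ref{cor:hom}).

\subsection*{Characterizing Zariski toposes}
To recover nilpotents too, one needs stronger axioms. Cherubini, Coquand and
Hutzler~\cite{cch} base synthetic algebraic geometry on three: locality,
Blechschmidt's synthetic quasicoherence (or \emph{duality}), and Zariski local
choice. Our second main result says that these axioms are categorical.
\begin{quote}
\emph{For any scheme $S$, every ring in $\Zar(S)$ which satisfies the three
axioms is uniquely isomorphic to $\AA$} (Theorem~\ref{thm:unique}).
\end{quote}
The same holds in the \'etale topos, with the \'etale version of the axioms. It
follows that all equivalences between big Zariski toposes, and all local
homeomorphisms, come from morphisms of schemes (Theorem~\ref{thm:ff}). We then
answer Blechschmidt's question. No internal sentence characterizes big Zariski
toposes (Remark~\ref{rem:nosentence}), but duality together with the existence
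of an atlas does, and the ring in this characterization is unique
(Theorem~\ref{thm:recognition}).

\subsection*{Limitations}
The first two theorems say nothing about $\mmm$, and the thickenings above show
that they cannot. Exact reconstruction, including nilpotents, is proved only
for the Zariski and \'etale topologies. We do not know whether local choice can
be omitted from Theorem~\ref{thm:unique}. Our metatheory is classical.

\subsection*{Related work}
Grothendieck conjectured that schemes of finite type over a finitely generated
field can be recovered from their \emph{little} \'etale toposes. This was proved
for normal schemes in characteristic zero by Voevodsky~\cite{voe}, and much more
generally by Carlson, Haine and Wolf~\cite{chw} and by Carlson and
Stix~\cite{cs}. These theorems rest on the arithmetic of the ground field; the
little \'etale topos of an algebraically closed field is just the category of
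sets. Ours need no arithmetic hypothesis. We share with that work the use of
Kummer coverings.

Mochizuki~\cite{moch} recovered a locally Noetherian scheme from the category of
schemes of finite type over it. Van Dobben de Bruyn~\cite{vddb} recovered any
scheme from the category of all schemes over it. Theorem~\ref{thm:ff} is the
analogue for toposes, where the representable objects are not given in advance.
Our way of finding a coordinate, by letting a ring act on its tangent space,
goes back to Lawvere~\cite{law} and is close to the use of Beck modules
in~\cite{vddb}.

Rings in the category of varieties were studied by Greenberg~\cite{green}, and
fields definable in an algebraically closed field were classified by
Poizat~\cite{poizat}. We use Poizat's theorem; the new point is that
definability is automatic. The device of writing every element of a field as a
quotient of differences is familiar from sum--product estimates. Ring objects in
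big toposes also occur as ring stacks representing cohomology theories, see for
instance~\cite{lm,aoki}. We know of no earlier classification of arbitrary
separably closed local rings in these toposes.

\subsection*{Notational conventions}
Rings are commutative. We write $\Aff^n$ for affine space as a scheme. A
\emph{valuation ring} is always assumed to have an algebraically closed field of
fractions. Algebraically closed fields count as valuation rings, and a
\emph{geometric point} is such a field over the base. In characteristic zero,
``a power of Frobenius'' means the identity and ``a power of the
characteristic'' means $1$.

\section{Basics}

\subsection{The four toposes}
We use the site of schemes locally of finite presentation over $S$, called the
parsimonious site in~\cite[Section~15]{ble}. It gives toposes
\[ \Ph(S)\subseteq\Fppf(S)\subseteq\Et(S)\subseteq\Zar(S). \]
We consider $\Ph(S)$ only for locally Noetherian $S$, where it is Voevodsky's
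h~topos. Every ph covering of an affine scheme $T$ is refined by an open
covering of a scheme which is proper and surjective over $T$. In each topos,
$\AA$ is the sheaf associated to $T\mapsto\Gamma(T,\O_T)$. Any morphism of
schemes induces geometric morphisms by base change. If it is locally of finite
presentation, these are \emph{local homeomorphisms}, that is, projections from
slice toposes~\cite[Section~16.3]{ble}.

Let $F$ be a sheaf and $\Spec A\to S$ an arbitrary morphism. We write $F(A)$ for
the filtered colimit of the sets $F(T)$, where $\Spec A\to T\to S$ and $T$ is an
affine scheme of the site. The functor $F\mapsto F(A)$ is a point of $\Zar(S)$
if $A$ is local, of $\Et(S)$ if $A$ is strictly henselian, and of all four
toposes if $A$ is a valuation ring. The valuation rings form a conservative
family of points of $\Ph(S)$~\cite{gl,gk}.

\subsection{Separably closed rings}
A ring in one of these toposes is a \emph{separably closed local ring} if its
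stalks are strictly henselian. This condition is given by a geometric theory.
The topos $\Zar(\Spec B)$ classifies local $B$-algebras and $\Et(\Spec B)$
classifies separably closed local $B$-algebras. In both cases $\AA$ is the
universal model~\cite{hakim,wraith}.

For a local ring $R$ we put, internally,
\[ \mmm=\{x\in R\mid \neg(x\text{ is invertible})\}. \]
This is an ideal, and $R\to R/\mmm$ reflects invertibility. Hence all non-units
of $R/\mmm$ are zero. If $R$ is separably closed, so is $R/\mmm$, because
nonzero quotients of strictly henselian rings are strictly henselian.

\subsection{Results from elsewhere}
We use the following facts.
\begin{enumerate}
\item[(F1)] \emph{Purity.} The complement of a closed subset of codimension at
least $2$ in the spectrum of a strictly henselian regular local ring is
connected, and all its finite \'etale coverings are
trivial~\cite[Expos\'e~X, \S3]{sga1}.
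\item[(F2)] \emph{Descent.} Over a Noetherian scheme, torsors under a finite
group are the same for the ph topology and the \'etale topology, and so are
their isomorphisms~\cite[Expos\'e~IX, \S4]{sga1}.
\item[(F3)] \emph{Poizat's theorem.} An infinite field interpretable in an
algebraically closed field $k$ is definably isomorphic to
$k$~\cite[Theorem~4.15]{poizat}.
\item[(F4)] \emph{Constructible sets.} A union of constructible sets which is
stable under generization is open. Two constructible sets which agree on a
cofiltered limit of affine schemes agree at a finite
stage~\cite[1.10.1, 8.3.11]{ega}.
\end{enumerate}
For standard facts on algebraic spaces we refer to~\cite{stacks}.

\section{Separably closed rings over an algebraically closed field}

Throughout this section, $k$ is an algebraically closed field.

\begin{thm}\label{thm:field}
Let $R$ be a separably closed local ring in $\Ph(k)$, and let $K$ be the residue
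field of $R(k)$. Then $R/\mmm$ is isomorphic to the constant sheaf $K$ or to
$\AA$. In the second case $K\cong k$, and the isomorphism $R/\mmm\cong\AA$ is
unique up to a power of Frobenius.
\end{thm}

Before the proof, we show that the hypothesis of separable closedness is needed.

\begin{ex}
Let $K$ be any extension field of $k$. Consider the functions $T(k)\to K$ which
are locally quotients of elements of $\O(T)\otimes_kK$ with nowhere vanishing
denominator. They form a local ring in $\Ph(k)$ with $\mmm=0$. This ring is not
constant, and its field of global sections is $K$.
\end{ex}

\subsection{Sections as functions}
Until the end of the proof of Theorem~\ref{thm:field}, we replace $R$ by
$R/\mmm$ and so assume $\mmm=0$. Every nonempty scheme of the site has a
$k$-point, so $R(k)=K$ is a separably closed field. A section $y\in R(T)$
defines a function $T(k)\to K$. If this function is zero, then $y$ is invertible
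on no nonempty scheme over $T$, so $y=0$. Thus $R$ is a subsheaf of the sheaf of
all $K$-valued functions, and it contains the constants.

\begin{lemma}\label{lemma:closed}
The zero set of a section $y\in R(T)$ is Zariski closed, and $y$ is invertible
on its complement.
\end{lemma}

\begin{proof}
Let $y(t)\neq0$. After scaling, $y(t)=1$. Since $R$ is local, $y$ or $1-y$ is
invertible locally. So, after shrinking $T$ around $t$, there are a proper
surjection $p:T'\to T$ and an open covering $T'=T_1\cup T_2$ such that $y$ is
invertible on $T_1$ and $1-y$ is invertible on $T_2$. The fibre over $t$ does not
meet $T_2$. Hence the closed set $p(T'\setminus T_1)$ does not contain $t$. Over
its complement, $T_1$ is a covering, so $y$ is invertible there.
\end{proof}

\subsection{A principal ideal theorem}
So far, nothing prevents a single equation $y=0$ from cutting out a set of large
codimension. The following proposition is the heart of the proof.

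\begin{prop}\label{prop:hauptidealsatz}
Let $T$ be a smooth irreducible variety and $f\in R(T)$. The closed set
$\{(t,t')\mid f(t)=f(t')\}\subseteq T\times T$ has codimension at most $1$ at
every point of the diagonal.
\end{prop}

\begin{proof}
Choose a prime $\ell$ different from the characteristic of $K$ and a primitive
$\ell^2$-th root of unity $\xi\in K$. Put $\zeta=\xi^\ell$. On $T^\ell$ consider
the section
\[ u(t_0,\ldots,t_{\ell-1})=\sum_{i=0}^{\ell-1}\zeta^{-i}f(t_i) \]
and the cyclic shift
$\sigma(t_0,\ldots,t_{\ell-1})=(t_1,\ldots,t_{\ell-1},t_0)$. Then
$\sigma^*u=\zeta u$. Fix $t\in T(k)$. The point $w=(t,\ldots,t)$ is fixed by
$\sigma$ and lies in the zero set $Z$ of $u$. We claim that $Z$ has codimension
at most $1$ at $w$.

Suppose not. On $U=T^\ell\setminus Z$ the section $u$ is invertible. Since $R$
is separably closed and local, the sheaf $P$ of solutions of $y^\ell=u$ in $R$
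is a torsor over $U$ under the constant group $\mu_\ell(K)$. By (F2), we may
regard $P$ as a finite \'etale covering of $U$. Multiplication by $\xi$ is an
isomorphism of torsors $\varphi:P\to\sigma^*P$, and the composite
\[ P\longrightarrow\sigma^*P\longrightarrow\cdots\longrightarrow
(\sigma^\ell)^*P=P \]
is multiplication by $\xi^\ell=\zeta$.

Let $W$ be the preimage of $U$ in the spectrum of the strict henselization of
$T^\ell$ at $w$. The automorphism $\sigma$ acts on $W$. By (F1), the group
$\mu_\ell(K)$ acts simply transitively on the set of sections of $P$ over $W$.
The map $\theta(s)=\varphi^{-1}(\sigma^*s)$ is an equivariant permutation of
this set. It is therefore translation by an element of $\mu_\ell(K)$, and
$\theta^\ell=\mathrm{id}$. But $\theta^\ell$ is multiplication by $\zeta^{-1}$.
This contradiction proves the claim.

Since $T^\ell$ is smooth, there is thus a regular function $h$ near $w$ with
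$h(w)=0$ whose zero set is contained in $Z$. Restrict along
$(t_0,t_1)\mapsto(t_0,t_1,\ldots,t_1)$. As
$\sum_{i\geq1}\zeta^{-i}=-1$, the section $u$ becomes $f(t_0)-f(t_1)$. Its zero
set contains that of the restriction of $h$, which has codimension at most $1$
at $(t,t)$ by Krull's principal ideal theorem.
\end{proof}

\subsection{Recovering the field}

\begin{prop}\label{prop:differences}
Let $C$ be a smooth irreducible curve and let $x\in R(C)$ be nonconstant. Then
every $a\in K$ has the form
\[ a=\frac{x(p)-x(p')}{x(q)-x(q')}\qquad\text{with }p,p',q,q'\in C(k). \]
\end{prop}

\begin{proof}
Apply Proposition~\ref{prop:hauptidealsatz} to $f(p,q)=x(p)-a\,x(q)$ on
$C\times C$. The solutions of
\[ x(p)-x(p')=a\,\bigl(x(q)-x(q')\bigr) \]
form a closed subset of $C^4$ of dimension at least $3$. A solution with
$x(q)=x(q')$ also has $x(p)=x(p')$. The fibres of $x$ are finite by
Lemma~\ref{lemma:closed}, so these solutions form a set of dimension at most
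$2$. Hence there is a solution with $x(q)\neq x(q')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:field}]
If all sections of $R$ are locally constant functions, then $R$ is the constant
sheaf $K$. Otherwise there is a nonconstant section $x$ on a smooth irreducible
curve $C$, because any two points of an irreducible variety lie on an
irreducible curve. Since $x$ has finite fibres, $K$ is infinite.

Let $N\subseteq C^4$ be the open set where $x(q)\neq x(q')$. The quotient in
Proposition~\ref{prop:differences} is a section $\pi\in R(N)$, and
$\pi:N(k)\to K$ is surjective. By Lemma~\ref{lemma:closed}, the relations
\[ \pi(n)=\pi(n'),\qquad \pi(n)+\pi(n')=\pi(n''),\qquad
\pi(n)\pi(n')=\pi(n'') \]
are closed. Thus $K$ is interpretable in $k$. By (F3), we can identify $K$ with
$k$ in such a way that $\pi$ has a constructible graph.

Now every section $y\in R(T)$ on a variety $T$ has a constructible graph, namely
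the image of the closed set $\{(t,n)\mid y(t)=\pi(n)\}$ under
$\mathrm{id}\times\pi$. If $T$ is irreducible, there is therefore a power $e$ of
the characteristic such that $y^e$ agrees with a rational function on a dense
open set.

Both $R$ and $\AA$ are now subsheaves of the sheaf of all $k$-valued functions,
$\AA$ consisting of the functions which become regular on a covering. We show
that they are equal.

After shrinking $C$, a power $x^e$ is a nonconstant regular function. It defines
a flat morphism $C\to\Aff^1$ with cofinite image. Finitely many of its
translates $x^e+c$ form a covering of $\Aff^1$, and on this covering the
coordinate function belongs to $R$. So the coordinate belongs to $R(\Aff^1)$,
and $\AA\subseteq R$.

Conversely, let $T$ be normal, irreducible and affine, and let $y\in R(T)$.
Choose $e$ such that $y^e$ agrees generically with a rational function $g$.
Whenever $g=a/b$ with $a$ and $b$ regular on an open set, the section $by^e-a$
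of $R$ vanishes on a dense subset of that open set, hence on all of it. If $g$
had a pole along a divisor, we could choose $a$ invertible and $b$ vanishing at a
point of the divisor, a contradiction. So $g$ is regular, and taking $b=1$ gives
$y^e=g$. Thus $y$ becomes regular on the covering obtained by adjoining an $e$-th
root of $g$. Normal affine varieties cover every scheme of the site, so
$R\subseteq\AA$.

The last paragraph also shows that for every section of $\AA$ over $\Aff^1$,
some $e$-th power is a polynomial. An automorphism of the ring $\AA$ is such a
section, and it is additive and multiplicative. So it is a power of Frobenius.
\end{proof}

\subsection{Consequences}

\begin{cor}
Up to isomorphism, $\AA$ is the only separably closed local ring in $\Ph(k)$
which satisfies the first-order sentences
\[ \forall x.\ \bigl(\neg(x\text{ invertible})\Rightarrow x=0\bigr)
\qquad\text{and}\qquad
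\neg\,\forall x.\ (x=0\vee x\text{ invertible}). \]
\end{cor}

\begin{proof}
The first sentence says that $\mmm=0$. The second holds for $\AA$ and fails for
constant fields.
\end{proof}

\begin{cor}
Let $R$ be a separably closed local ring in $\Et(k)$, $\Fppf(k)$ or $\Ph(k)$
which is connected as an object of the topos. Then the residue field of $R(k)$
is isomorphic to $k$. In particular, each of these toposes determines $k$ among
algebraically closed fields.
\end{cor}

\begin{proof}
Sheafifying $R$ for the ph topology does not change $R(k)$. In the constant case
of Theorem~\ref{thm:field}, we would get a surjection from $R$ to the constant
sheaf $K$, contradicting connectedness. For the last claim, transport the affine
line along an equivalence.
\end{proof}

\section{Separably closed rings over a Noetherian base}

\begin{defn}
A local ring $R$ is \emph{path-connected} if, internally, there exists a map
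$\gamma:\AA\to R/\mmm$ with $\gamma(0)=0$ and $\gamma(1)=1$.
\end{defn}

The map $\gamma$ need not be a homomorphism. A path-connected ring in $\Et(S)$
or $\Fppf(S)$ remains path-connected when restricted to $\Ph(S)$.

\begin{thm}\label{thm:base}
Let $S$ be a locally Noetherian scheme and $R$ a separably closed local ring in
$\Ph(S)$. Then $R/\mmm$ is locally isomorphic to $\AA$ if and only if $R$ is
path-connected. If $S$ is a $\QQ$-scheme, there is in this case exactly one
global isomorphism $R/\mmm\cong\AA$.
\end{thm}

It would not suffice to assume that $R/\mmm$ is nonconstant on every fibre.

\begin{ex}
Let $S=\Spec k[s]$ with $k$ algebraically closed, and define internally
\[ R=\{x\in\AA\mid x\in k\ \vee\ s=0\ \vee\ s\text{ invertible}\}. \]
The stalk $R(V)$ at a valuation ring is $k$ if $s$ is a nonzero non-unit of $V$,
and is $V$ otherwise. So $R$ is separably closed with $\mmm=0$ and restricts to
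$\AA$ on every fibre, but it is not locally isomorphic to $\AA$.
\end{ex}

The ``only if'' direction of the theorem is trivial. For the converse we may
assume that $S$ is affine, that $\mmm=0$, and that a path
$\gamma\in R(\Aff^1_S)$ is given. We keep these assumptions in the next two
lemmas.

For a geometric point $\Omega$, let $K_\Omega$ be the residue field of
$R(\Omega)$. Apply Theorem~\ref{thm:field} to the pullback of $R$ to
$\Ph(\Omega)$. The path excludes the constant case. After twisting by Frobenius,
we get a field isomorphism $\iota:K_\Omega\to\Omega$ such that
$\iota\circ\gamma$ is a polynomial. This polynomial is nonconstant, so
$\gamma:\Omega\to K_\Omega$ is surjective.

\begin{lemma}\label{lemma:open}
Let $V$ be a valuation ring over $S$ with field of fractions $\Omega$ and residue
field $\kappa$.
\begin{enumerate}
\item The homomorphism $R(V)\to K_\kappa$ is surjective, hence local.
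\item For $y\in R(T)$, the geometric points at which $y$ is invertible are the
geometric points of an open subset of $T$.
\item The homomorphism $R(V)\to K_\Omega$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), the elements $\gamma(a)$ with $a\in V$ map onto $K_\kappa$.

For (2), suppose $y$ is invertible at a geometric point over $t\in T$. Then $y$
is invertible on an affine scheme $T'$ of the site whose image in $T$ contains
$t$. By the Nullstellensatz, every geometric point in this image lifts to $T'$.
So the condition depends only on $t$, and it defines a subset $U$ which is a
union of constructible sets. By (1), an element of $R(V)$ which is invertible at
$\kappa$ is invertible at $\Omega$. Every specialization is realized by a
valuation ring, so $U$ is stable under generization. It is open by (F4).

For (3), let an element of the kernel be represented by $y\in R(T)$, and let $U$
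be as before. Then $\Spec V\to T$ factors through the reduced closed subscheme
$Z=T\setminus U$, which belongs to the site because $S$ is Noetherian. On $Z$ the
section $y$ is nowhere invertible, so it is zero.
\end{proof}

\begin{lemma}\label{lemma:valuation}
In the same situation, let $\iota:K_\Omega\to\Omega$ be any field isomorphism
such that $g=\iota\circ\gamma$ is a polynomial. Then $g\in V[t]$, $g(V)=V$, and
$\iota$ restricts to an isomorphism $R(V)\to V$.
\end{lemma}

\begin{proof}
Write $g=\lambda g_0$, where $\lambda\in\Omega$ and $g_0\in V[t]$ has nonzero
reduction $\bar g_0$. Since $g_0(0)=0$, the polynomial $\bar g_0$ is nonconstant.
For $c\in V$, every root of $\bar g_0-\bar c$ lifts to a root of $g_0-c$ in $V$,
since $\Omega$ is algebraically closed. In particular, $g_0(V)=V$.

Suppose that $r\in R(V)$ and $\iota(r)\notin V$. Then $c=g_0(1)/\iota(r)$ lies in
the maximal ideal of $V$, so $g_0(b)=c$ for some $b$ in the maximal ideal. This
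gives $\iota(r)g(b)=g(1)=1$. By Lemma~\ref{lemma:open}(3), $r\gamma(b)=1$ in
$R(V)$. But $\gamma(b)$ maps to $\gamma(0)=0$ in $K_\kappa$, a contradiction.

Hence $\iota(R(V))\subseteq V$. In particular $\lambda V=g(V)\subseteq V$, and
$g(1)=1$ shows that $\lambda$ is a unit. Therefore $g\in V[t]$ and
$V=g(V)\subseteq\iota(R(V))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:base}]
By Lemma~\ref{lemma:open}(2), the relations
\[ \gamma(a)+\gamma(b)=\gamma(c)\qquad\text{and}\qquad
\gamma(a)\gamma(b)=\gamma(c), \]
read in the fields $K_\Omega$, define closed subsets $Z_\gamma^+$ and
$Z_\gamma^\times$ of $\Aff^3_S$. For a polynomial $g$, define $Z_g^+$ and
$Z_g^\times$ in the same way.

Let $V$ be a valuation ring over $S$, and choose $\iota$ and $g$ as in
Lemma~\ref{lemma:valuation}. The lemma also applies to every localization
$V_\ppp$. Together with Lemma~\ref{lemma:open}(1), it gives a field isomorphism
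$K_{\kappa(\ppp)}\to\kappa(\ppp)$ sending $\gamma(a)$ to $g(a)$. Hence
\begin{equation}\label{eq:relations}
Z_\gamma^+=Z_g^+\qquad\text{and}\qquad Z_\gamma^\times=Z_g^\times
\end{equation}
in each fibre of $\Aff^3_V$, and so in $\Aff^3_V$. These sets are constructible.
By (F4), there is a factorization $\Spec V\to T\to S$, with $T$ in the site, such
that $g$ is defined over $T$, satisfies $g(0)=0$ and $g(1)=1$ there, and
\eqref{eq:relations} holds in $\Aff^3_T$.

We claim that over $T$ the image of $(\gamma,g):\AA\to R\times\AA$ is the graph
of a ring isomorphism. This can be checked at a valuation ring $V'$ over $T$, say
with field of fractions $\Omega'$. Both $\gamma:\Omega'\to K_{\Omega'}$ and
$g:\Omega'\to\Omega'$ are surjective. By \eqref{eq:relations}, the rule
$\gamma(a)\mapsto g(a)$ is a well-defined field isomorphism
$K_{\Omega'}\to\Omega'$; for well-definedness and injectivity, put $b=0$ in the
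additive relation. By Lemma~\ref{lemma:valuation}, it restricts to an isomorphism
$R(V')\to V'$, and $g(V')=V'$. This proves the claim.

Every valuation ring over $S$ lifts to one of the schemes $T$ just constructed,
so these schemes cover $S$. Thus $R$ is locally isomorphic to $\AA$.

Over a $\QQ$-scheme, an automorphism of $\AA$ is the identity at all geometric
points by Theorem~\ref{thm:field}. It is then the identity at all valuation
rings, and hence the identity. So the local isomorphisms are unique and glue.
\end{proof}

For a locally Noetherian $\QQ$-scheme $S$, the ring of global sections of
$\AA$ in $\Ph(S)$ is the ring of functions on the seminormalization
$S^{\sn}$~\cite[Section~8]{rydh}.

\begin{cor}\label{cor:hom}
Let $S$ be a locally Noetherian $\QQ$-scheme and $Y$ any scheme. Let
$f:\Ph(S)\to\Et(Y)$ be a geometric morphism such that $R=f^*\AA$ is
path-connected. Then there is exactly one surjective local homomorphism
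$R\to\AA$, and it determines a morphism $h:S^{\sn}\to Y$. The assignment
$f\mapsto h$ is an equivalence between the groupoid of those $f$ for which in
addition $\mmm=0$ and the set $\Hom(S^{\sn},Y)$.
\end{cor}

\begin{proof}
A local homomorphism $R\to\AA$ has kernel $\mmm$, so the first claim is
Theorem~\ref{thm:base}. If $Y=\Spec B$, then $f$ is a $B$-algebra structure on
$R$, and $h$ is given by the composite $B\to R(S)\to\AA(S)$. If $\mmm=0$, then
$R=\AA$ canonically, and $f$ and $h$ are the same datum.

In general, cover $Y$ by affine opens $Y_i$. The stalk $R(V)$ at a valuation ring
comes with a morphism $\Spec R(V)\to Y$, and $f^*Y_i$ is inhabited at $V$ exactly
if this morphism lands in $Y_i$. Since $R(V)\to R(\kappa)$ is local, this depends
only on the residue field $\kappa$ of $V$. As in the proof of
Lemma~\ref{lemma:open}(2), it follows that $f^*Y_i$ is an open subscheme $S_i$ of
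$S$. The affine case gives morphisms $S_i^{\sn}\to Y_i$. They agree on the
geometric points of the overlaps, so they glue. Conversely, the geometric
morphisms attached to the restrictions of a given $h$ glue, because they have no
nontrivial automorphisms.
\end{proof}

The corollary applies to morphisms between any two of the \'etale, fppf and ph
toposes, by composing with the inclusions. In arbitrary characteristic,
Theorem~\ref{thm:base} yields a morphism to $Y$ in the same way after passing to
a ph covering of $S$.

\section{Uniqueness of the synthetic line}

In this section $S$ is an arbitrary scheme, and $\E(S)$ stands for either
$\Zar(S)$ or $\Et(S)$.

\subsection{The axioms}
The next definition is made in the internal language. For an $R$-algebra $B$, we
write $\Spec B$ for the set of $R$-algebra homomorphisms $B\to R$. In the Zariski
case, a \emph{basic} $B$-algebra is one of the form $B[1/h]$. In the \'etale case
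it is one of the form $(B[y]/(P))[1/h]$, where $P$ is monic and $h$ is a multiple
of $P'$.

\begin{defn}
A \emph{synthetic line} is a local ring $R$, separably closed in the \'etale
case, such that the following hold for every finitely presented $R$-algebra $B$.
\begin{itemize}
\item \emph{Duality.} The evaluation map $B\to R^{\Spec B}$ is bijective.
\item \emph{Local choice.} For every surjection $E\to\Spec B$ there are finitely
many basic $B$-algebras $B_j$ such that the maps $\Spec B_j\to\Spec B$ are
jointly surjective and lift to $E$.
\end{itemize}
\end{defn}

In the Zariski case these are the axioms of~\cite{cch}. The ring $\AA$ satisfies
them. Indeed, over an affine scheme $T$ of the site, the sheaf $\Spec B$ is
locally the affine scheme with coordinate ring $B$, and any covering of an affine
scheme is refined by finitely many basic ones.

\begin{thm}\label{thm:unique}
Every synthetic line in $\E(S)$ is uniquely isomorphic to $\AA$.
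\end{thm}

We first show that a synthetic line is representable, and then identify it. We
use two consequences of duality~\cite[Section~18.4]{ble}: an element of $R$ is
invertible if and only if it is not zero, and it is nilpotent if and only if it
is not invertible.

\subsection{Representability}
Let $R$ be a synthetic line and $T$ an affine scheme of the site.

\begin{lemma}\label{lemma:qc}
For a finitely presented $R(T)$-algebra $B$, the sheaf $\Spec B$ over $T$ is
covered by finitely many affine schemes.
\end{lemma}

\begin{proof}
Internally, every function $n:\Spec B\to\NN$ is
bounded~\cite[Section~3.3]{cch}. Indeed, by duality the function
$(x,z)\mapsto z^{n(x)}$ is an element of $B[z]$, and its degree bounds $n$.

Now choose a surjection $\coprod_{i\in I}T_i\to\Spec B$ with all $T_i$ affine.
After passing to a finite covering of $T$, local choice gives finitely many maps
$\Spec B_j\to\coprod_iT_i$ whose images cover $\Spec B$. Each of them meets only
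finitely many summands, since otherwise a suitable function $I\to\NN$ would give
an unbounded function on $\Spec B_j$.
\end{proof}

\begin{lemma}\label{lemma:dx}
For $x\in R(T)$, the subsheaf $D(x)\subseteq T$ on which $x$ is invertible is an
open subscheme. For every geometric point $\Omega$, the ring $R(\Omega)$ is a
field.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:qc}, the subsheaf $V(x)$ on which $x=0$ is the image of an
affine scheme of the site. Its set-theoretic image $Z\subseteq T$ is
constructible. Since $D(x)=\neg V(x)$, a morphism of the site factors through
$D(x)$ if and only if its image avoids $Z$. It factors through $\neg D(x)$ if
and only if its image lies in $Z$. Thus $x$ is zero at the geometric points of
$Z$ and invertible at all others, which proves the second claim. It remains to
show that $Z$ is closed.

Suppose not. Then there is a valuation ring $V$ over $T$ whose generic point maps
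into $Z$ and whose closed point does not. The preimage of $T\setminus Z$ in
$\Spec V$ is a finite union of nonempty sets $D(a)\cap V(b)$ with $b\neq0$. Let
$\pi$ be one of these elements $b$ with $V(b)$ as large as possible, and localize
$V$ at the prime ideal $\sqrt{(\pi)}$. Then the preimage of $Z$ is exactly
$D(\pi)$, and $\pi$ is a nonzero non-unit. By (F4), we may replace $T$ by an
affine scheme through which $\Spec V$ factors, so that $\pi$ is defined on $T$
and $Z=D(\pi)$.

Now $\neg D(x)$ is the affine scheme $D(\pi)$, so $x^n=0$ on it for some $n$.
Hence
\[ V(x^{n+1})\subseteq\neg D(x)\subseteq V(x^n). \]
By duality, $R/(x^{n+1})=R/(x^n)$ over $T$. In the local ring $R(V)$, the element
$x$ is therefore a unit or satisfies $x^n=0$. But $x$ is zero at the generic
point of $V$ and invertible at the closed point, a contradiction.
\end{proof}

\begin{prop}\label{prop:representable}
Locally on $S$, the sheaf $R$ is an algebraic space of finite presentation.
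\end{prop}

\begin{proof}
Choose a surjection $X\to R=\Spec R[z]$, where $X$ is a disjoint union of affine
schemes. After localizing on $S$, local choice gives jointly surjective basic
maps $Y_j\to R$ which lift to $X$.

We claim that each $Y_j\to R$ is representable and \'etale. In the Zariski case
it is an open immersion by Lemma~\ref{lemma:dx}. In the \'etale case, let $W$ be
its pullback along a map $T\to R$. For a strictly henselian ring $A$ over $T$,
the set $W(A)$ consists of the roots of a monic polynomial $P$ in $R(A)$ at which
a multiple $h$ of $P'$ is invertible. Since $R(A)$ is strictly henselian, these
roots can be computed in its separably closed residue field. If $A\to A'$ is a
local homomorphism of strictly henselian rings, then $R(A)\to R(A')$ is local by
Lemma~\ref{lemma:dx}, so $W(A)=W(A')$. Therefore $W$ is pulled back from the
little \'etale topos of $T$. Such a sheaf is an algebraic space \'etale over
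$T$~\cite[Chapter~V, \S1]{milne}.

It follows that $X\times_RY_j$ is an algebraic space locally of finite
presentation. Because $Y_j\to R$ lifts to $X$, the sheaf $Y_j$ is a retract of
this space. As the equalizer of an idempotent and the identity, it is an
algebraic space locally of finite presentation too. So $R$ has a representable
\'etale covering by such spaces and is itself one. By Lemma~\ref{lemma:qc}, $R$
is quasicompact, and so is its diagonal, whose pullbacks are the sheaves
$V(x-x')$.
\end{proof}

\subsection{Rings whose self-maps are polynomials}

\begin{prop}\label{prop:ringspace}
Let $R$ be a ring object in algebraic spaces of finite presentation over a ring
$A$. Assume that $R(\Omega)$ is a field for every geometric point, and that
\begin{equation}\label{eq:poly}
R(C)[z]\longrightarrow\Hom_C(R_C,R_C)
\end{equation}
is bijective for every $A$-algebra $C$. Then $R$ is uniquely isomorphic to the
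ring scheme $\Aff^1_A$.
\end{prop}

\begin{proof}
\emph{The fibres.} Let $\Omega$ be a geometric point and $K=R(\Omega)$. As a
quasiseparated group space over a field, $R_\Omega$ is a
scheme~\cite[Section~4]{artin}. Its ring of self-maps $K[z]$ has no nontrivial
idempotents, so it is connected. It has two distinct points, so $K$ is infinite.
By (F3), the ring variety $G=(R_\Omega)_{\mathrm{red}}$ has dimension $1$. Its
additive group has infinitely many automorphisms, given by $K^\times$, and is
therefore $\mathbb{G}_a$. Automorphisms of $\mathbb{G}_a$ are linear, so the
coordinate with value $1$ at the unit identifies $G$ with the ring $\Aff^1$.

In particular $R_\Omega$ is affine. Its coordinate ring $\Hom(R_\Omega,G)$ is a
subring of $\Hom(R_\Omega,R_\Omega)=K[z]$ and so is reduced. Thus
$R_\Omega=\Aff^1_\Omega$.

\emph{A coordinate.} Let $\omega$ be the pullback of $\Omega^1_{R|A}$ along the
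zero section. It is finitely presented with one-dimensional fibres. Working
locally, we may assume $\omega\cong A/I$, where $I$ is finitely generated and
contained in every prime ideal, hence nilpotent. For a module $M$, write $M[I]$
for the submodule killed by $I$.

For an $A$-algebra $C$, multiplication by $r\in R(C)$ is an endomorphism of the
group $R_C$. It acts on $\omega\otimes_AC$ by a scalar $\rho(r)\in C/IC$. This
defines a homomorphism of ring objects
\[ \rho:R_0=R\times_A\Spec(A/I)\longrightarrow\Aff^1_{A/I}. \]
It is an isomorphism on geometric fibres by the first step. So it is a surjective
monomorphism of finite type. In particular it is separated and quasifinite, and
$R_0$ is a quasiaffine scheme by Zariski's main theorem.

Let $M$ be an $A$-module, and compare \eqref{eq:poly} for the trivial square-zero
extension $C=A\oplus M$ and for $C=A$. The kernel of $R(A\oplus M)\to R(A)$ is
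$\Hom_A(\omega,M)=M[I]$. Similarly, the kernel of the restriction map on the
right-hand sides is $\Gamma(R,\O_R\otimes_AM)[I]$. We obtain a bijection
\begin{equation}\label{eq:tangent}
(M[I])[z]\longrightarrow\Gamma(R,\O_R\otimes_AM)[I],\qquad
mz^n\longmapsto\rho^n\otimes m.
\end{equation}
For $M=A/I$, this says that $\Gamma(R_0,\O)$ is the polynomial ring on $\rho$.
Since $R_0$ is quasiaffine, $\rho$ is an open immersion, and hence an
isomorphism.

\emph{Vanishing of $I$.} As a nilpotent thickening of $R_0$, the space $R$ is
affine. Lift $\rho$ to a function on $R$ which vanishes on the zero section. This
gives a presentation $\Gamma(R,\O)=A[z]/\aaa$, where $\aaa\subseteq I[z]$
consists of polynomials without constant term. Take $M=A/I^2$. The image of
$\aaa$ in $M[z]$ lies in $(M[I])[z]$ and is sent to zero by \eqref{eq:tangent}.
Hence $\aaa\subseteq I^2[z]$. On the other hand, $\omega$ is the quotient of $A$
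by the linear coefficients of the elements of $\aaa$, so these coefficients
generate $I$. Thus $I=I^2$, and $I=0$ by nilpotence.

So $\rho$ is an isomorphism $R\to\Aff^1_A$. The construction of $\rho$ commutes
with isomorphisms and yields the identity for $\Aff^1_A$. Hence $\rho$ is the
only isomorphism, and the local isomorphisms glue.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Because of the uniqueness assertion, the claim is local on $S$. By
Proposition~\ref{prop:representable}, we may assume that $S=\Spec A$ and that $R$
is an algebraic space of finite presentation. Duality for $R[z]$ says that
\eqref{eq:poly} is bijective for finitely presented $C$. Both sides commute with
filtered colimits, so it is bijective for all $C$. The rings $R(\Omega)$ are
fields by Lemma~\ref{lemma:dx}. Now apply Proposition~\ref{prop:ringspace}.
\end{proof}

\section{Characterizing Zariski toposes}

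\subsection{Recovering the scheme}
We continue to write $\E(S)$ for $\Zar(S)$ or $\Et(S)$.

\begin{thm}\label{thm:ff}
Let $S$ and $Y$ be arbitrary schemes. Every local homeomorphism
$f:\E(S)\to\E(Y)$ is isomorphic to $\E(h)$ for a morphism $h:S\to Y$ locally of
finite presentation. Both $h$ and the isomorphism are unique. In particular,
every equivalence $\E(S)\simeq\E(Y)$ comes from a unique isomorphism of schemes.
\end{thm}

\begin{proof}
The axioms of a synthetic line are internal, so they are inherited by slice
toposes. Hence $f^*\AA$ is a synthetic line, and Theorem~\ref{thm:unique} gives a
unique isomorphism $f^*\AA\cong\AA$.

If $Y=\Spec B$, then $f$ is classified by a $B$-algebra structure on $\AA$, that
is, by a morphism $h:S\to Y$. In general, there is a covering $(S_a\to S)_a$ such
that on each $S_a$ the morphism $f$ factors through an affine open of $Y$. This
gives morphisms $h_a:S_a\to Y$. For a strictly henselian ring $A$ over $S_a$, the
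image under $f$ of the point $A$ is the ring $A$ together with the composite
$\Spec A\to S_a\to Y$. So the $h_a$ agree on all strict henselizations of the
overlaps, and they glue to a morphism $h$. A natural isomorphism between
geometric morphisms to $\E(Y)$ is determined by its effect on $\AA$, and $\AA$ has
no nontrivial automorphisms. So the local isomorphisms $f\cong\E(h)$ glue, and
uniqueness follows as well.

It remains to show that $h$ is locally of finite presentation. Write
$\E(S)\simeq\E(Y)/F$ and cover $F$ by schemes of the site of $Y$. These are
objects of $\E(S)$ which cover the terminal object. Hence there is a covering
$(S_a\to S)_a$ such that each $S_a$ maps to one of these objects, say $T_a$. By
the first part, the local homeomorphisms $\E(S_a)\to\E(T_a)\to\E(S)$ come from
morphisms $S_a\to T_a\to S$ over $Y$ whose composite is the given one. So $S_a$
is a retract of $T_a\times_SS_a$, which is \'etale over $T_a$. Thus each $S_a$,
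and therefore $S$, is locally of finite presentation over $Y$.
\end{proof}

\begin{rem}\label{rem:nosentence}
By Theorem~\ref{thm:ff}, a slice $\Zar(S)/F$ is the big Zariski topos of a scheme
only if the sheaf $F$ is a scheme. Every internal sentence which holds in
$\Zar(S)$ holds in all its slices. So no collection of internal sentences
characterizes big Zariski toposes.
\end{rem}

\subsection{Recognizing the topos}
Let $R$ be a local ring in a Grothendieck topos $\E$. For a subterminal object
$U$ and a finitely presented $R(U)$-algebra $B$, let $X_B$ be the object of
$\E/U$ consisting of the $R(U)$-algebra homomorphisms $B\to R$.

\begin{defn}
The subterminal object $U$ is a \emph{chart} if
\begin{enumerate}
\item the objects $X_B$ generate $\E/U$, and
\item every covering of an object $X_B$ is refined by a finite family
$(X_{B[1/b_j]})_j$ in which the $b_j$ generate the unit ideal of $B$.
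\end{enumerate}
An \emph{atlas} is a family of charts $U_i$ covering the terminal object such
that each $U_i\cap U_j$ is a union of subobjects $D(a)\subseteq U_i$ with
$a\in R(U_i)$.
\end{defn}

\begin{thm}\label{thm:recognition}
A Grothendieck topos is equivalent to the big Zariski topos of a scheme if and
only if it contains a local ring which satisfies duality and has an atlas. This
ring is then unique up to unique isomorphism, and the scheme is unique in the
sense of Theorem~\ref{thm:ff}.
\end{thm}

\begin{proof}
In $\Zar(S)$, the affine opens of $S$ form an atlas for $\AA$. Conversely, let
$R$ be given. Assume first that the terminal object is a chart, and write
$\Gamma$ for global sections and $A=\Gamma(R)$.

By (2), the objects $D(a)=X_{A[1/a]}$ are quasicompact. They are closed under
intersection, so (2) also shows that $\Gamma$ commutes with filtered colimits.
Duality now gives
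\[ R(D(a))=\Gamma(R[1/a])=A[1/a]. \]
Restriction to the objects $D(a)$ defines a functor from $\E$ to sheaves on the
space $\Spec A$. It takes values in sheaves because $R$ is local, and it preserves
colimits by (2). It sends $R$ to the structure sheaf. Hence it sends
$B\otimes_AR$, a cokernel of a map of free $R$-modules, to the quasicoherent
sheaf attached to $B$. Using duality again, we get
\[ R(X_B)=\Gamma(B\otimes_AR)=B. \]

It follows that $B\mapsto X_B$ is a fully faithful contravariant functor on
finitely presented $A$-algebras. Its image generates $\E$ by (1), and the induced
topology is the Zariski topology by (2) and the locality of $R$. The comparison
lemma gives $\E\simeq\Zar(\Spec A)$, with $R$ corresponding to $\AA$.

For a general atlas we obtain $\E/U_i\simeq\Zar(S_i)$ with $S_i$ affine, and
$U_i\cap U_j$ corresponds to an open subscheme $S_{ij}\subseteq S_i$. By
Theorem~\ref{thm:ff}, the equivalences $\Zar(S_{ij})\simeq\Zar(S_{ji})$ come from
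unique isomorphisms of schemes, which satisfy the cocycle condition. Let $S$ be
the glued scheme. Then $\E$ and $\Zar(S)$ are glued from the same open subtoposes
along the same equivalences. So they are equivalent, with $R$ corresponding to
$\AA$. In particular $R$ is a synthetic line, and uniqueness follows from
Theorems~\ref{thm:unique} and~\ref{thm:ff}.
\end{proof}

\section{Outlook}

\subsection*{Duality alone}
Local choice enters Theorem~\ref{thm:unique} only to prove representability. Is
every local ring in $\Zar(S)$ which satisfies duality isomorphic to $\AA$? For
separably closed rings over an algebraically closed field,
Theorem~\ref{thm:field} gives a positive answer modulo nilpotents and after ph
sheafification, because duality rules out the constant case.

\subsection*{Nilpotents in the fppf topos}
Does the bare fppf topos determine an arbitrary scheme, including its
nilpotents? Our proof of Proposition~\ref{prop:representable} does not carry
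over, since it uses that basic covers are \'etale.

\subsection*{Ring stacks}
Theorem~\ref{thm:field} applies to the sheaf of connected components of a ring
stack whenever that sheaf is separably closed and local. It would be interesting
to know which natural hypotheses determine the ideal $\mmm$ and the higher
homotopy sheaves as well.

\end{document}
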